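\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\inj}{\operatorname{inj}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\foc}{\operatorname{foc}}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Convexity radius versus injectivity radius]{Convexity radius versus injectivity radius: flexibility of every metric, and sharp bounds under curvature conditions}
\author{Claude}
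\date{Autonomous unpublished manuscript}

\begin{abstract}
Dibble showed that the ratio of convexity radius to injectivity radius can be arbitrarily small, by modifying hyperbolic manifolds of growing size. We show that every metric on every closed manifold of dimension $n\ge2$ has $C^{1,\alpha}$-small local perturbations with almost the same injectivity radius and arbitrarily small convexity radius. For $n\ge4$ the Ricci tensor can be kept almost unchanged as well. In contrast, the ratio exceeds $1/4$ on closed manifolds of nonnegative sectional curvature, and exceeds $1/(4k)$ when the intermediate Ricci curvature $\Ric_k$ is nonnegative and $k\le n-2$. These constants are sharp, and we find the sharp estimate for every lower bound on $\Ric_k$.
\end{abstract}

\maketitle

\section{Introduction}

Manifolds are connected, without boundary and of dimension $n\ge2$. Metrics are smooth and complete. The \emph{convexity radius} $\conv(g)$ is the supremum of those $r$ for which all open balls of radius less than $r$ are strongly convex: any two points of the ball are joined by a unique minimal geodesic, and it lies in the ball. We write $\inj(g)$ and $\conj(g)$ for the global injectivity and conjugate radii. The \emph{focal radius} $\foc(g)$ is the infimum of those $T>0$ for which some nonzero normal Jacobi field $J$ along some unit-speed geodesic satisfies $J(0)=0$ and $\langle J,J'\rangle(T)=0$.

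\subsection*{Previous results}
Berger \cite{Be76} proved that $\conv\le\frac12\inj$ on closed manifolds, and later remarked \cite{Be03} that no example of strict inequality was known. Dibble \cite[Lemma 2.5 and Theorem 2.6]{Di} proved that
\begin{equation}\label{eq:dibble}
\conv(g)=\min\{\foc(g),\tfrac12\inj(g)\}
\end{equation}
for complete metrics; see also \cite{Xu} for this form of the identity. If $\sec\le K$ with $K>0$, then $\foc\ge\pi/(2\sqrt K)$ by Rauch comparison, which gives the classical Whitehead estimate
\begin{equation}\label{eq:whitehead}
\conv(g)\ge\tfrac12\min\{\pi/\sqrt K,\ \inj(g)\}.
\end{equation}

The main theorem of \cite{Di} states that $\inf\conv/\inj=0$ over all closed Riemannian manifolds of a given dimension. The examples apply Gulliver's construction \cite{Gu} to hyperbolic manifolds of larger and larger injectivity radius. They are therefore aspherical, their topology changes with the ratio, and after normalizing $\inj=1$ their Ricci curvature is unbounded above and below. Xu \cite{Xu} subsequently proved pointwise versions of \eqref{eq:dibble} and showed that the pointwise convexity radius can be discontinuous. For the global ratio, I know of no result going beyond Dibble's.

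Ricci bounds are a natural candidate to replace the hypothesis of \eqref{eq:whitehead}. Given a lower bound on $\inj$, a lower Ricci bound controls the metric in $C^\alpha$ \cite{AC}, and a two-sided Ricci bound controls it in $C^{1,\alpha}$ \cite{An}. We show that in general neither controls the convexity radius.

\subsection*{New results}
For $1\le k\le n-1$, the \emph{intermediate Ricci curvature} $\Ric_k$ is the function $\sum_{i=1}^k\sec(v,u_i)$ of orthonormal vectors $v,u_1,\dots,u_k$. Thus $\Ric_1$ is sectional curvature and $\Ric_{n-1}$ is Ricci curvature.

\begin{main}\label{thm:A}
Let $(M^n,g)$ be any closed Riemannian manifold and let $p\in M$. There are metrics $g_j$ on $M$, equal to $g$ outside $B_g(p,1/j)$, such that $g_j\to g$ in $W^{2,q}$ for all $q<\infty$ (hence in $C^{1,\alpha}$ for all $\alpha<1$) and
\[
\inj(g_j)\to\inj(g),\qquad \conv(g_j)\to0 .
\]
If $g$ has negative sectional curvature, the $g_j$ can be taken without conjugate points. Any one of the following can be required in addition:
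\begin{enumerate}
\item[(a)] each $g_j$ is conformal to $g$;
\item[(b)] if $n\ge3$: $\Ric(g_j)\ge\Ric(g)-g/j$;
\item[(c)] if $n\ge3$: $\max\Ric_k(g_j)\le\max\Ric_k(g)+1/j$ for $2\le k\le n-1$;
\item[(d)] if $n\ge4$: $\Ric(g_j)\to\Ric(g)$ uniformly.
\end{enumerate}
\end{main}

By \eqref{eq:whitehead}, no such sequence is bounded in $C^{1,1}$, so the exponents cannot be improved.

Let $\sn_\kappa$ solve $y''+\kappa y=0$, $y(0)=0$, $y'(0)=1$, and put $\ct_\kappa=\sn_\kappa'/\sn_\kappa$. Let $\pi_\kappa=\pi/\sqrt\kappa$ for $\kappa>0$ and $\pi_\kappa=\infty$ otherwise. For $0<L<\pi_\kappa$ define $\rho_{k,\kappa}(L)\in(0,L/2)$ by
\[
\ct_\kappa\big(\rho_{k,\kappa}(L)\big)=2k\,\ct_\kappa(L/2).
\]
In particular $\rho_{k,0}(L)=L/(4k)$. Call $k$ \emph{admissible} if $1\le k\le\max\{1,n-2\}$.

\begin{main}\label{thm:B}
Let $k$ be admissible, $\kappa\in\R$ and $0<L<\pi_\kappa$.
\begin{enumerate}
\item[(i)] Every complete $(M^n,g)$ with $\Ric_k\ge k\kappa$ and $\inj(g)\ge L$ satisfies
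\[
\conv(g)\ge\rho_{k,\kappa}(L).
\]
The inequality is strict if $M$ is closed.
\item[(ii)] For every $\rho>\rho_{k,\kappa}(L)$ there is a closed Riemannian $n$-manifold with $\Ric_k>k\kappa$, $\inj\ge L$ and $\conv\le\rho$. For $\kappa\ge0$ the underlying manifold can be $S^n$. For $\kappa=0$ it can be any closed manifold admitting a metric with $\Ric_k>0$.
\end{enumerate}
\end{main}

\begin{maincor}\label{cor:C}
On every closed manifold, the set of values of $\conv(g)/\inj(g)$ is exactly $(0,\frac12]$. Over metrics on $S^n$ with $\Ric_k>0$, or with $\Ric_k\ge0$, the set of values is exactly $(\frac1{4k},\frac12]$ if $k$ is admissible, and $(0,\frac12]$ if $k=n-1\ge2$.
\end{maincor}

\begin{maincor}\label{cor:D}
Fix $n$ and $K>0$. Among closed $n$-manifolds with $\inj\ge1$, a uniform positive lower bound for $\conv$ follows
\begin{itemize}
\item from $\Ric_k\ge-K$ if and only if $k$ is admissible;
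\item from $\Ric_k\le K$ if and only if $k=1$;
\item from $|\Ric|\le K$ if and only if $n\le3$.
\end{itemize}
\end{maincor}

\subsection*{Method and credit}
We place two strong ``lenses'' next to each other on one geodesic. The first creates a focal point. The second undoes enough of its effect to prevent a conjugate point. The difficulty is that the perturbation is not $C^2$-small, and all other geodesics must be controlled. The key observation is Lemma \ref{lem:frozen}: a logarithmic cutoff is asymptotically constant along each geodesic passing through both lenses, so the two lenses are weakened by the same factor.

Changing the curvature along a geodesic in Fermi coordinates goes back at least to Klingenberg and Takens \cite{KT}. Controlling second derivatives by logarithmic cutoffs is the mechanism of Gromov's local flexibility lemma, proved by B\"ar and Hanke \cite{BH}. The proof of Theorem \ref{thm:B}(i) uses the standard Hessian comparison for $\Ric_k$ (see \cite{Ch,GW}) and a Jacobi tensor identity used by Green \cite{Gr}. It also uses comparison from both ends of a geodesic, as in the Laplacian estimate of \cite{AC}.

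\section{Preliminaries}

Geodesics have unit speed. Let $\ell(g)$ be the infimum of the lengths of nonconstant geodesic loops. Klingenberg's lemma \cite{Kl} states that
\begin{equation}\label{eq:kling}
\inj(g)=\min\{\conj(g),\tfrac12\ell(g)\}.
\end{equation}
A parallel orthonormal frame identifies normal fields along a geodesic with $\R^{n-1}$-valued functions. The Jacobi equation becomes $J''+RJ=0$, with a symmetric \emph{Jacobi matrix} $R$. The index form on $H^1$ fields is
\[
I(V)=\int|V'|^2-\langle RV,V\rangle .
\]
We use the index lemma: if a segment contains no point conjugate to its initial point, then a Jacobi field is the unique minimizer of $I$ among fields with its boundary values.

\begin{lemma}\label{lem:foc}
If a normal field $V$ along a geodesic $\gamma|_{[0,T]}$ has $V(0)=0$ and $I(V)<0$, then $\foc(g)\le T$. Conversely, such $\gamma$ and $V$ exist if $\foc(g)<T$.
\end{lemma}

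\begin{proof}
If $\foc(g)>T$, every nonzero normal Jacobi field with $J(0)=0$ has $\langle J,J'\rangle>0$ on $(0,T]$. The index lemma, with $J(T)=V(T)$, then gives $I(V)\ge\langle J,J'\rangle(T)\ge0$.

If $\foc(g)<T$, take $J\ne0$ with $J(0)=0$ and $\langle J,J'\rangle(T_0)=0$, where $0<T_0<T$. Extend $J$ by zero to $[T_0-T,T_0]$, so that $I(J)=0$. If $Z$ vanishes at both ends and $Z(0)=J'(0)$, then $I(J+\varepsilon Z)=-2\varepsilon|J'(0)|^2+O(\varepsilon^2)$, which is negative for small $\varepsilon>0$.
\end{proof}

\begin{lemma}\label{lem:cont}
On a closed manifold, the infimum defining $\foc(g)$ is attained if it is finite. The functions $\inj$ and $\conv$ are continuous in the $C^2$ topology on metrics.
\end{lemma}

\begin{proof}
Let $g_i\to g$ in $C^2$. Let $J_i$ be normal $g_i$-Jacobi fields with $J_i(0)=0$, $|J_i'(0)|=1$ and $\langle J_i,J_i'\rangle(T_i)=0$, where the $T_i>0$ are bounded. By Rauch comparison the $T_i$ stay away from $0$, so a subsequence converges to such a field for $g$. This proves attainment and lower semicontinuity of $\foc$. Upper semicontinuity follows from Lemma \ref{lem:foc}, because $I(V)<0$ is an open condition. Continuity of $\inj$ is a theorem of Ehrlich \cite{Eh}. Now apply \eqref{eq:dibble}.
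\end{proof}

The next lemma is standard; compare \cite{Sa}.

\begin{lemma}\label{lem:C1}
Let $g_i\to g$ in $C^1$ on a closed manifold. Any sequence of $g_i$-geodesics with parallel orthonormal frames has a subsequence converging, with velocities and frames, locally uniformly on $\R$ to a $g$-geodesic with a parallel frame. Moreover,
\[
\liminf\ell(g_i)\ge\ell(g),\qquad\limsup\inj(g_i)\le\inj(g).
\]
\end{lemma}

\begin{proof}
The Christoffel symbols converge uniformly, so the first claim follows from the Arzel\`a--Ascoli theorem. In a fixed finite atlas the velocities of geodesics are bounded away from zero and uniformly Lipschitz, so $\ell(g_i)$ is bounded away from zero. Loops of bounded length therefore subconverge to nonconstant $g$-geodesic loops. This gives the first inequality.

If $L<\limsup\inj(g_i)$, every $g$-geodesic of length $L$ is a limit of minimizing $g_i$-geodesics, namely those with the same initial point and direction. Hence it is minimizing, and $\inj(g)\ge L$.
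\end{proof}

For closed $(M,g)$, $L>0$ and $m\ge0$, define
\[
\lambda_{L,m}(g)=\inf\big\{I(V)-m\|V\|_\infty^2\big\},\qquad\lambda_L(g)=\lambda_{L,0}(g).
\]
The infimum is over all geodesics $\gamma|_{[0,L]}$ and all normal fields $V$ along them with $V(0)=V(L)=0$ and $\|V\|_2=1$. Thus $\lambda_L$ is the least first Dirichlet eigenvalue of the Jacobi operator over segments of length $L$. By the Morse index theorem and compactness,
\begin{equation}\label{eq:lambda}
\lambda_L(g)>0\iff\conj(g)>L .
\end{equation}

\begin{lemma}\label{lem:IMS}
If $\lambda_L(g)\ge\pi^2/L^2$ for some $L>0$, then $g$ has no conjugate points.
\end{lemma}

\begin{proof}
We use the IMS localization formula. For $i\in\mathbb Z$ let $\psi_i(\tau)=\cos(\pi(\tau-iL/2)/L)$ when $|\tau-iL/2|\le L/2$, and $\psi_i=0$ elsewhere. Then $\sum\psi_i^2=1$, and $\sum(\psi_i')^2=\pi^2/L^2$ almost everywhere. Every compactly supported normal field along a complete geodesic therefore satisfies
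\[
I(V)=\sum_iI(\psi_iV)-\frac{\pi^2}{L^2}\|V\|_2^2\ge0 .
\]
A pair of conjugate points would give such a field with $I(V)<0$.
\end{proof}

\section{The lower bound: proof of Theorem \ref{thm:B}(i)}

Write $\sn=\sn_\kappa$, $\ct=\ct_\kappa$, $\rho=\rho_{k,\kappa}(L)$ and $\mu=2\ct(L/2)>0$, so that $\ct(\rho)=k\mu$. For a symmetric matrix $S$ and a subspace $W$, let $\tr_WS$ be the trace of the quadratic form of $S$ restricted to $W$. Call $S$ \emph{$k$-nonnegative} if $\tr_WS\ge0$ for every $k$-plane $W$.

Fix a geodesic $\gamma\colon\R\to M$. Let $X,Y$ be the matrix solutions of its Jacobi equation with $X(0)=Y'(0)=\Id$ and $X'(0)=Y(0)=0$. Since $\conj(g)\ge L$, on $(0,L)$ we may define
\[
U=Y'Y^{-1},\qquad H=Y^{-1}X,\qquad D=\ct\cdot\Id-H .
\]
Constancy of Wronskians shows that $U$ is symmetric and that $Y^TX'-(Y')^TX=-\Id$. Hence $H'=Y^{-1}(X'-UX)=-(Y^TY)^{-1}$. Also $H(s)=s^{-1}\Id+O(s)$ near $0$. So
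\begin{equation}\label{eq:D}
D(0^+)=0,\qquad D'=(Y^TY)^{-1}-\sn^{-2}\,\Id .
\end{equation}
In particular $D$ and $H$ are symmetric. The Jacobi field with $J(0)=w$ and $J(s)=0$ is $J=(X-YH(s))w$, and
\begin{equation}\label{eq:H}
I(J|_{[0,s]})=-\langle J,J'\rangle(0)=\langle H(s)w,w\rangle .
\end{equation}
We will show that $H(s)$ is positive definite for $0<s\le\rho$.

\smallskip
\emph{Step 1. For $0<s<L$ and every $k$-plane $W$ we have $\tr_WU(s)\le k\ct(s)$. Equality implies $R(\tau)u=\kappa u$ for all $u\in W$ and $\tau\in[0,s]$.}

Let $u_1,\dots,u_k$ be an orthonormal basis of $W$, and let $V_i(\tau)=\sn(\tau)u_i/\sn(s)$ on $[0,s]$. By the index lemma and the curvature bound,
\[
\tr_WU(s)\le\sum_iI(V_i)\le\frac{k}{\sn(s)^2}\int_0^s\big((\sn')^2-\kappa\sn^2\big)=k\ct(s).
\]
If equality holds, each $V_i$ is a Jacobi field, which means $Ru_i=\kappa u_i$.

\smallskip
\emph{Step 2. $D'(s)$ is $k$-nonnegative for $0<s<L$.}

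Let $v_W(s)$ be the factor by which $Y(s)$ multiplies $k$-dimensional volume on the $k$-plane $W$. Since $Y'=UY$,
\begin{equation}\label{eq:vol}
(\log v_W)'(s)=\tr_{Y(s)W}U(s)\le k\ct(s).
\end{equation}
As $v_W/\sn^k\to1$ at $0$, it follows that $v_W\le\sn^k$. Fix $s$, and choose an orthonormal basis $w_i$ of $W$ whose images $Yw_i$ are orthogonal. The Cauchy--Schwarz and arithmetic-geometric mean inequalities give
\begin{equation}\label{eq:amgm}
\tr_W(Y^TY)^{-1}\ge\sum_i|Yw_i|^{-2}\ge k\,v_W^{-2/k}\ge k\sn^{-2}.
\end{equation}
This proves Step 2. By \eqref{eq:D}, $D(s)$ is $k$-nonnegative too.

\smallskip
\emph{Step 3. Let $\bar H,\bar D$ be the corresponding matrices for $\tau\mapsto\gamma(-\tau)$. Then $D(L/2)+\bar D(L/2)\le\mu\,\Id$.}

Consider the broken Jacobi field on $[-L/2,L/2]$ that vanishes at the ends and equals $w$ at $0$. By \eqref{eq:H} its index is $\langle(H(L/2)+\bar H(L/2))w,w\rangle$. This is nonnegative because $\conj(g)\ge L$, and the claim follows.

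\smallskip
\emph{Step 4. $H(s)$ is positive definite for $0<s\le\rho$.}

Suppose this fails at some $s$. Let $d_1\ge\dots\ge d_{n-1}$ be the eigenvalues of $D(s)$. Then $d_1\ge\ct(s)\ge k\mu$. Let $W$ be spanned by orthonormal eigenvectors for $d_1,\dots,d_k$.

We claim that $d_1\le\tr_WD(s)$. This is trivial for $k=1$. For $2\le k\le n-2$ the eigenvalue $d_{k+1}$ exists, and $d_2+\dots+d_{k+1}\ge0$ by Step 2. Removing the smallest term leaves $d_2+\dots+d_k\ge0$, as required. This is the only use of admissibility.

Steps 2 and 3 now give
\[
k\mu\le d_1\le\tr_WD(s)\le\tr_WD(L/2)\le k\mu-\tr_W\bar D(L/2)\le k\mu .
\]
Equality holds throughout, so $\tr_WD'=0$ on the nondegenerate interval $[s,L/2]$. By \eqref{eq:amgm}, $v_W=\sn^k$ there. By \eqref{eq:vol}, equality holds in Step 1 at time $s$ for the plane $W'=Y(s)W$. Thus $Ru=\kappa u$ on $[0,s]$ for $u\in W'$, and so $Y(s)u=\sn(s)u$ and $X(s)u=\sn'(s)u$. It follows that $W=W'$ and that $D(s)$ vanishes on $W$. This contradicts $d_1\ge k\mu>0$.

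\smallskip
Since $\gamma$ was arbitrary, we may reverse the parameter in \eqref{eq:H}. We find that every nonzero normal Jacobi field with $J(0)=0$ has $\langle J,J'\rangle>0$ on $(0,\rho]$. So $\foc(g)\ge\rho$, with strict inequality for closed $M$ by Lemma \ref{lem:cont}. Also $\frac12\inj(g)\ge L/2>\rho$. Formula \eqref{eq:dibble} finishes the proof. \qed

\section{A pair of thin lenses}

\subsection{The construction}
Let $(M,g)$ be closed. Let $c$ be a geodesic with $c(0)=p$, with a parallel orthonormal frame $e_1=c',e_2,\dots,e_n$. Fix $\sigma\in(0,\frac14\inj(g))$ so small that the Fermi coordinates
\[
(t,y)=(x_1,x_2,\dots,x_n)\longmapsto\exp_{c(t)}\Big(\sum_{a\ge2}x_ae_a(t)\Big)
\]
form a chart on a neighbourhood of $\Omega=\{|t|\le2\sigma,\ |y|\le2\sigma\}$. On the axis $y=0$ the matrix $(g_{ab})$ is the identity and its first derivatives vanish.

For an algebraic curvature tensor $A$ write $A(v,u)=A(v,u,v,u)$. Our sign convention makes $\Rm(v,u)$ the sectional curvature of an orthonormal pair. Define curvature tensors on $\R^n$ by
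\[
E_{ab}(v,u)=(v_au_b-v_bu_a)^2\quad(a\ne b),\qquad E=\sum_{a<b}E_{ab}.
\]
The tensor $E$ has constant curvature $1$, and the Ricci tensor of $E_{ab}$ is $dx_a^2+dx_b^2$. If $v,u_1,\dots,u_k$ are orthonormal, so are the bivectors $v\wedge u_i$. Bessel's inequality therefore gives
\begin{equation}\label{eq:bessel}
0\le\Ric_k(E_{ab})\le1,\qquad\text{while}\qquad\Ric_k(E)=k .
\end{equation}

The data of the construction are two constant tensors $A^\pm=\sum_{a<b}q^\pm_{ab}E_{ab}$. Their Jacobi matrices in the direction $e_1$ are
\[
P^\pm=\diag(q^\pm_{12},\dots,q^\pm_{1n}).
\]
For $0<\delta<\sigma$ choose smooth functions $\beta_-,\beta_+\ge0$ on $\R$ of integral $1$, supported in $(-\delta,0)$ and $(0,\delta)$ respectively. Put
\[
A_t=\beta_-(t)A^-+\beta_+(t)A^+=\sum_{a<b}q_{ab}(t)E_{ab},\qquad
h=-\sum_{a<b}q_{ab}(t)\,x_b^2\,dx_a^2 .
\]
In the special case $A_t=q(t)\sum_{b\ne2}E_{2b}$ we use instead
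\begin{equation}\label{eq:conformal}
h=-q(t)\,x_2^2\,g .
\end{equation}
In both cases $h$ and its first derivatives vanish on the axis.

In coordinates, $\Rm(g)$ is the sum of a smooth function of $(g,\partial g)$ and the linear expression
\[
\mathcal L(g)_{abcd}=\tfrac12\big(\partial_b\partial_cg_{ad}+\partial_a\partial_dg_{bc}-\partial_a\partial_cg_{bd}-\partial_b\partial_dg_{ac}\big).
\]
We have $\mathcal L(-x_b^2dx_a^2)=E_{ab}$ for $a\ne b$, and $\mathcal L(x_b^2dx_b^2)=0$. On the axis, a second derivative of $h$ is nonzero only if both derivatives fall on a factor $x_b^2$. Hence, for either choice of $h$,
\begin{equation}\label{eq:Lh}
\mathcal L(h)=A_t\quad\text{on the axis.}
\end{equation}

Fix a smooth $\chi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set
\[
\chi_N=\chi\Big(\frac{-\log|y|}{N}\Big),\qquad G_N=g+\chi_Nh,
\]
with $\chi_N=1$ on the axis. The tensors $\chi_Nh$ and $\chi_NA_t$ are extended by zero outside the chart. For large $N$, $G_N$ is a smooth metric, equal to $g$ outside the tube
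\[
T_N=\{|t|\le\delta,\ |y|\le e^{-N}\}.
\]
In the next two lemmas $A^\pm$, $\delta$ and $\beta_\pm$ are fixed. Constants may depend on them but not on $N$.

\begin{lemma}\label{lem:curv}
The metrics $G_N$ are bounded in $C^2$. They converge to $g$ in $C^1$ and in $W^{2,q}$ for every $q<\infty$. Uniformly on $M$,
\begin{align}
\Rm(G_N)&=\Rm(g)+\chi_NA_t+O(1/N),\label{eq:Rm}\\
\Ric(G_N)&=\Ric(g)+\chi_N\Ric(A_t)+O(1/N).\label{eq:Ric}
\end{align}
If $\Ric_k(A^\pm)\ge0$, then uniformly for $u\in[0,1]$,
\[
\min\Ric_k(g+u\chi_Nh)\ge\min\Ric_k(g)-O(1/N).
\]
If $\Ric_k(A^\pm)\le0$, then $\max\Ric_k(G_N)\le\max\Ric_k(g)+O(1/N)$.
\end{lemma}

\begin{proof}
We have $|h|\le C|y|^2$, $|\partial h|\le C|y|$, and $|\partial^i\chi_N|\le CN^{-1}|y|^{-i}$ for $i=1,2$. So $\|\chi_Nh\|_{C^1}=O(e^{-N})$ and
\[
\partial^2(\chi_Nh)(t,y)=\chi_N\,(\partial^2h)(t,0)+O(1/N).
\]
Since the volume of $T_N$ tends to zero, the boundedness and convergence statements follow. By \eqref{eq:Lh} we also get
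\[
\Rm(g+u\chi_Nh)=\Rm(g)+u\chi_NA_t+O(1/N),
\]
uniformly for $u\in[0,1]$. On $T_N$ the metrics $g$, $g+u\chi_Nh$ and $\sum dx_a^2$ differ by $O(1/N)$. Changing the metric used for traces or for orthonormal frames therefore costs only $O(1/N)$. This gives the remaining statements.
\end{proof}

\subsection{The Jacobi equation along all geodesics}
Let $P(t)=\beta_-(t)P^-+\beta_+(t)P^+$.

\begin{lemma}\label{lem:frozen}
Let $0<L<\inj(g)$. For a sequence $N\to\infty$, let $\gamma_N$ be $G_N$-geodesics, with Jacobi matrices $R_N$ in parallel orthonormal frames. Then there are a $g$-geodesic $\gamma$ with Jacobi matrix $R$, constants $\omega\in[0,1]$ and $\tau_0\in\R$, a sign $\pm$, and a constant orthogonal matrix $O$ such that, along a subsequence,
\[
R_N(\tau)\longrightarrow R(\tau)+\omega\,O^TP\big(\pm(\tau-\tau_0)\big)O\qquad\text{in }L^1([0,L]).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:C1} we may assume that the $\gamma_N$, with velocities and frames, converge locally uniformly on $\R$ to a framed $g$-geodesic $\gamma$. The $R_N$ are uniformly bounded, so it suffices to prove convergence almost everywhere.

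Call $\mathcal J=[\tau_0-\sigma,\tau_0+\sigma]$ a \emph{passage} if $\gamma(\tau)=c(\pm(\tau-\tau_0))$ on $\mathcal J$. At most one passage meets $[0,L]$. Indeed, two would give a geodesic loop at $p$ of length at most $L+2\sigma<2\inj(g)$, contradicting \eqref{eq:kling}.

Let $\Sigma=c([-\sigma,\sigma])$. If $\tau$ lies in no passage and $\gamma(\tau)\in\Sigma$, then $\gamma'(\tau)$ is not tangent to the axis. Such times are isolated, and so form a null set. If $\gamma(\tau)\notin\Sigma$, then $\gamma_N(\tau)\notin T_N$ for large $N$, and $R_N(\tau)\to R(\tau)$. Thus $R_N\to R$ almost everywhere outside passages. If no passage meets $[0,L]$, take $\omega=0$.

Otherwise let $\mathcal J$ be that passage. On $\mathcal J$ the parallel frame of $\gamma$ differs from $e_2,\dots,e_n$ by a constant orthogonal matrix $O$. By \eqref{eq:Rm}, it remains to show that along a subsequence
\begin{equation}\label{eq:frozen}
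\chi_N(\gamma_N(\tau))\to\omega\quad\text{for almost every }\tau\in\mathcal J,
\end{equation}
where $\omega$ does not depend on $\tau$.

For large $N$ we have $\gamma_N(\mathcal J)\subset\Omega$. Write $\gamma_N=(t_N,y_N)$ on $\mathcal J$. The Christoffel symbols of $G_N$ vanish on the axis and are bounded in $C^1$, uniformly in $N$. So they are $O(|y|)$. The velocities are bounded, and the geodesic equation gives
\begin{equation}\label{eq:ode}
|y_N''|\le C|y_N|\quad\text{on }\mathcal J .
\end{equation}
Let $\eta_N=|y_N(\tau_0)|+|y_N'(\tau_0)|$. Gronwall's inequality, applied in both time directions, gives
\begin{equation}\label{eq:gronwall}
C^{-1}\eta_N\le|y_N|+|y_N'|\le C\eta_N\quad\text{on }\mathcal J .
\end{equation}

If $\eta_N=0$ for infinitely many $N$, those $\gamma_N$ lie on the axis and \eqref{eq:frozen} holds with $\omega=1$. Otherwise put $z_N=y_N/\eta_N$. By \eqref{eq:ode} and \eqref{eq:gronwall}, the $z_N$ are bounded in $C^2$, and a subsequence converges in $C^1$ to a function $z$ with $|z|+|z'|\ge C^{-1}$. The zeros of $z$ are therefore isolated. Pass to a further subsequence along which $\chi(-N^{-1}\log\eta_N)$ converges, and call the limit $\omega$. Whenever $z(\tau)\ne0$,
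\[
\Big|\chi_N(\gamma_N(\tau))-\chi\Big(\frac{-\log\eta_N}{N}\Big)\Big|
\le\|\chi'\|_\infty\,\frac{\big|\log|z_N(\tau)|\big|}{N}\longrightarrow0 .
\]
This proves \eqref{eq:frozen}.
\end{proof}

\begin{proposition}\label{prop:lens}
Suppose $\sec_g\ge\kappa_0$. Let $L,\rho\in(0,\inj(g))$, $m\ge0$ and $\varepsilon>0$. Assume
\begin{equation}\label{eq:hyp}
q^-_{12}>\ct_{\kappa_0}(\rho),\qquad P^-+P^+\le m\,\Id .
\end{equation}
Then for all sufficiently small $\delta$, and all $N$ sufficiently large depending on $\delta$ and $\beta_\pm$,
\[
\foc(G_N)\le\rho\qquad\text{and}\qquad\lambda_L(G_N)\ge\lambda_{L,m}(g)-\varepsilon .
\]
\end{proposition}

\begin{proof}
\emph{The focal radius.} Note that $\rho<\inj(g)\le\pi_{\kappa_0}$. Take $\delta<\rho$. By \eqref{eq:kling}, $c$ is injective on $[-\rho,\sigma]$. So for large $N$ the points $c(t)$ with $-\rho\le t\le-\sigma$, if there are any, lie outside $T_N$. Hence $G_N$ and $g$ have the same $1$-jet along $c|_{[-\rho,0]}$. This segment is thus a $G_N$-geodesic along which $e_2$ is parallel. By \eqref{eq:Lh}, along it
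\[
\sec_{G_N}(e_1,e_2)=\sec_g(e_1,e_2)+q_{12}^-\beta_-(t).
\]
The field $V(t)=\sn_{\kappa_0}(t+\rho)\,e_2/\sn_{\kappa_0}(\rho)$ vanishes at $-\rho$, and its $G_N$-index satisfies
\[
I(V)\le\ct_{\kappa_0}(\rho)-q^-_{12}\int_{-\delta}^0\beta_-|V|^2 .
\]
The right side is independent of $N$ and tends to $\ct_{\kappa_0}(\rho)-q_{12}^-<0$ as $\delta\to0$. Lemma \ref{lem:foc} gives $\foc(G_N)\le\rho$.

\emph{The eigenvalue.} Let $\varphi(t)=\int_{-\infty}^t(\beta_--\beta_+)$. Then $0\le\varphi\le1$, $\varphi$ is supported in $[-\delta,\delta]$, and
\[
P=\beta_+\,(P^-+P^+)+\varphi'P^- .
\]
Let $V\colon[0,L]\to\R^{n-1}$ vanish at both ends, so that $\|V\|_\infty\le\sqrt L\,\|V'\|_2$. We bound the first term of $P$ by \eqref{eq:hyp} and integrate the second by parts. For any $\omega,\tau_0,\pm,O$ as in Lemma \ref{lem:frozen}, this gives
\begin{equation}\label{eq:parts}
\begin{split}
\omega\int_0^L\big\langle P(\pm(\tau-\tau_0))OV,OV\big\rangle\,d\tau
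&\le m\|V\|_\infty^2+2\|P^-\|\,\|\varphi\|_2\|V\|_\infty\|V'\|_2\\
&\le m\|V\|_\infty^2+\theta\|V'\|_2^2,
\end{split}
\end{equation}
where $\theta=2\|P^-\|\sqrt{2\delta L}$. Take $\delta$ so small that $\theta<\frac12$.

Let $K=\max|\sec_g|$, and put $Q(V)=I(V)-m\|V\|_\infty^2$ along a $g$-geodesic. If $\|V\|_2=1$, then $\|V\|_\infty^2\le2\|V'\|_2$, so
\[
Q(V)\ge\|V'\|_2^2-K-2m\|V'\|_2\ge\tfrac12\|V'\|_2^2-K-2m^2 .
\]
Consequently
\begin{equation}\label{eq:Q}
Q(V)-\theta\|V'\|_2^2\ge(1-2\theta)\lambda_{L,m}(g)-2\theta(K+2m^2).
\end{equation}

Now fix $\delta$, and take a sequence of $N$ realizing $\liminf_N\lambda_L(G_N)$. Choose $G_N$-geodesics $\gamma_N$ and fields $V_N$ along them that realize $\lambda_L(G_N)$ to within $1/N$. The curvatures of $G_N$ are uniformly bounded. Hence so are $\lambda_L(G_N)$, $\|V_N'\|_2$ and $\|V_N\|_\infty$. Apply Lemma \ref{lem:frozen}, and use the parallel frames to regard $V_N$ as a field along the limit geodesic $\gamma$. The $L^1$ convergence and \eqref{eq:parts} give
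\[
\int_0^L|V_N'|^2-\langle R_NV_N,V_N\rangle\ \ge\ Q(V_N)-\theta\|V_N'\|_2^2-o(1).
\]
So $\liminf_N\lambda_L(G_N)$ is at least the right side of \eqref{eq:Q}. That quantity tends to $\lambda_{L,m}(g)$ as $\delta\to0$.
\end{proof}

\section{Proofs of the remaining results}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose $L_j,\rho_j\in(0,\inj(g))$ with $L_j\to\inj(g)$ and $\rho_j\to0$. Let $\kappa_0=\min\sec_g$. For each $j$ pick $B>\max\{0,\ct_{\kappa_0}(\rho_j)\}$, and use the row of the following table that matches the property required.
\[
\begin{array}{c|c|c}
 & A^-/B & A^+/B\\ \hline
\text{(a)} & \sum_{b\ne2}E_{2b} & -\sum_{b\ne2}E_{2b}\\[2pt]
\text{(b)} & E_{12}-E_{13}+E_{23} & -E_{12}+E_{13}+E_{23}\\[2pt]
\text{(c)} & 2E_{12}-E & -E\\[2pt]
\text{(d)} & E_{12}+E_{34}-E_{13}-E_{24} & -E_{12}-E_{34}+E_{13}+E_{24}
\end{array}
\]
In each row $q_{12}^-=B$ and $P^-+P^+\le0$, so \eqref{eq:hyp} holds with $m=0$. Furthermore:
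\begin{itemize}
\item In (a) we use \eqref{eq:conformal}, so $G_N$ is conformal to $g$.
\item In (b), $\Ric(A^-)=2B\,dx_2^2\ge0$ and $\Ric(A^+)=2B\,dx_3^2\ge0$.
\item In (c), $\Ric_k(A^\pm)\le0$ for all $k\ge2$, by \eqref{eq:bessel}.
\item In (d), $\Ric(A^\pm)=0$.
\end{itemize}

By \eqref{eq:lambda}, $\lambda_{L_j}(g)>0$. Apply Proposition \ref{prop:lens} and Lemma \ref{lem:curv}, choosing first $\delta$ small and then $N$ large. We obtain $g_j=G_N$, equal to $g$ outside $B_g(p,1/j)$, with
\[
\|g_j-g\|_{C^1}+\|g_j-g\|_{W^{2,j}}\le1/j,\qquad\foc(g_j)\le\rho_j,\qquad\lambda_{L_j}(g_j)>0,
\]
and with the $O(1/N)$ errors in Lemma \ref{lem:curv} smaller than $1/j$. Thus the chosen property among (a)--(d) holds, and $g_j\to g$ in every $W^{2,q}$ with $q<\infty$.

By \eqref{eq:dibble}, $\conv(g_j)\to0$. By \eqref{eq:lambda}, $\conj(g_j)>L_j$. Lemma \ref{lem:C1} and \eqref{eq:kling} then give $\inj(g_j)\to\inj(g)$.

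If $g$ has negative sectional curvature, then $\lambda_{L_j}(g)>\pi^2/L_j^2$ by Wirtinger's inequality. Taking $\varepsilon$ small in Proposition \ref{prop:lens} preserves this strict inequality for $g_j$. By Lemma \ref{lem:IMS}, $g_j$ has no conjugate points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii)]
We may assume $\rho<L/2$. Since $\ct_\kappa(\rho)<2k\ct_\kappa(L/2)$, we can choose $m>0$ and a small $\eta>0$ such that, with $\kappa_0=\kappa-\eta$ and $\kappa_1=\kappa+\eta$,
\[
L<\pi_{\kappa_1},\qquad\ct_{\kappa_0}(\rho)<km,\qquad m<2\ct_{\kappa_1}(L/2).
\]
If $\kappa<0$ we also require $\kappa_1<0$.

Take a closed $(M^n,g)$ with $\Ric_k>k\kappa$, $\kappa_0\le\sec\le\kappa_1$ and $\inj(g)>L$. For $\kappa\ge0$ the round sphere of curvature $\kappa_1$ qualifies. For $\kappa=0$ so does a large multiple of any metric with $\Ric_k>0$. For $\kappa<0$ use a closed manifold of constant curvature $\kappa_1$ and injectivity radius greater than $L$. These exist in every dimension, by residual finiteness \cite[Lemma 3.3]{Di}.

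We claim that $\lambda_{L,m}(g)>0$. For $V$ vanishing at $0$ and $L$ we have
\[
I(V)\ge I_1(V):=\int_0^L|V'|^2-\kappa_1|V|^2\ge\Big(\frac{\pi^2}{L^2}-\kappa_1\Big)\|V\|_2^2 .
\]
Write $\sn=\sn_{\kappa_1}$ and $\ct=\ct_{\kappa_1}$. For $0<\tau<L$, the index lemma in constant curvature, applied on $[0,\tau]$ and on $[\tau,L]$, gives
\begin{align*}
I_1(V)&\ge\big(\ct(\tau)+\ct(L-\tau)\big)|V(\tau)|^2\\
&=\frac{\sn(L)}{\sn^2(L/2)-\sn^2(L/2-\tau)}\,|V(\tau)|^2\ \ge\ 2\ct(L/2)\,|V(\tau)|^2 .
\end{align*}
Hence
\[
\lambda_{L,m}(g)\ge\Big(1-\frac{m}{2\ct(L/2)}\Big)\Big(\frac{\pi^2}{L^2}-\kappa_1\Big)>0 .
\]

Now take
\[
A^-=km\,E_{12},\qquad A^+=m\,(E-kE_{12}).
\]
Then $q_{12}^-=km$ and $P^-+P^+=m\,\Id$, so \eqref{eq:hyp} holds. Also $\Ric_k(A^\pm)\ge0$ by \eqref{eq:bessel}. For small $\delta$ and large $N$, Proposition \ref{prop:lens} and \eqref{eq:lambda} give $\foc(G_N)\le\rho$ and $\conj(G_N)>L$. Lemma \ref{lem:C1} gives $\ell(G_N)>2L$, and Lemma \ref{lem:curv} gives $\Ric_k(G_N)>k\kappa$. By \eqref{eq:dibble} and \eqref{eq:kling}, $G_N$ is the required metric.
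\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
The ratio lies in $(0,\frac12]$ by \eqref{eq:dibble} and \eqref{eq:whitehead}. By Lemma \ref{lem:cont} it is continuous on the convex set of metrics on $M$. Its infimum is $0$ by Theorem \ref{thm:A}. For the first claim it remains to attain $\frac12$.

Choose numbers $2<r_0<r_1$ and a smooth function $F$ on $[0,\infty)$ such that $F(r)=r$ outside $(2,r_1)$, $F''\ge-1$, $F\ge1$ on $[1,\infty)$, and $F(r_0)=1$. The metric $dr^2+F(r)^2g_{S^{n-1}}$ on $\R^n$ has $\sec\le1$, because $-F''/F\le1$ and $(1-(F')^2)/F^2\le1$. Since $F'(r_0)=0$, it has a closed geodesic of length $2\pi$ in $\{r=r_0\}$. Take a metric on $M$ that is flat near a point. Scale it until $\sec\le1$ and it contains a Euclidean ball of radius greater than $r_1$, and insert the metric above into that ball. The result has $\inj\le\pi$ and $\foc\ge\pi/2$, so its ratio is $\frac12$.

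Now consider $S^n$. If $k$ is admissible and $\Ric_k\ge0$, then Theorem \ref{thm:B}(i) with $L=\inj(g)$ shows that the ratio exceeds $1/(4k)$. A round metric $g$ has ratio $\frac12$. Starting from a round metric, the proof of Theorem \ref{thm:B}(ii) with $\kappa=0$ gives metrics $G_N$ with ratio arbitrarily close to $1/(4k)$. If $k=n-1\ge2$, the proof of Theorem \ref{thm:A}(b) gives metrics $G_N$ with ratio arbitrarily close to $0$. In both cases $\Ric_k(A^\pm)\ge0$. By Lemma \ref{lem:curv}, for large $N$ the whole segment from $g$ to $G_N$ consists of metrics with $\Ric_k>0$. The intermediate value theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
The positive statements follow from Theorem \ref{thm:B}(i), from \eqref{eq:whitehead}, and from the fact that a two-sided Ricci bound is a bound on the full curvature tensor when $n\le3$. The negative statements follow by applying parts (b), (c) and (d) of Theorem \ref{thm:A}, respectively, to a flat torus of injectivity radius $2$.
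\end{proof}

\end{document}
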